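\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\scG}{\mathscr{G}}
\newcommand{\scK}{\mathscr{K}}
\newcommand{\scM}{\mathscr{M}}
\newcommand{\scO}{\mathscr{O}}

\begin{document}
\title[A short proof of global existence for gDNLS]{A short proof of the variational condition for global existence for a generalized derivative nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
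We give an elementary proof of the theorems of Fukaya, Hayashi, and Inui on a generalized derivative nonlinear Schr\"odinger equation (gDNLS): the solitary waves are exactly the constrained minimizers of the action, and solutions starting in the associated potential well are global. The proof uses no minimizing sequence, compactness lemma, or Lagrange multiplier, and it treats the exponentially and the algebraically decaying waves together. It rests on one inequality, obtained by rescaling a function until its maximum equals that of the solitary wave. The same inequality shows that solutions in the potential well never exceed the amplitude of the solitary wave.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

The generalized derivative nonlinear Schr\"odinger equation reads
\begin{equation}
\tag{gDNLS}\label{gDNLS}
i\partial_t u+\partial_x^2u+i|u|^{2\sigma}\partial_xu=0,\qquad u(0)=u_0,\qquad (t,x)\in\R\times\R .
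\end{equation}
Throughout, $\sigma\ge1$ and $p:=2\sigma+2$. For $\sigma=1$, the equation is gauge equivalent to a model for Alfv\'en waves in a plasma. M.~Hayashi and Ozawa \cite{HO16} showed that \eqref{gDNLS} is locally well-posed in $H^1(\R)$. Its flow conserves
\begin{align*}
\tag{Energy} E(u)&:=\frac12\|\partial_xu\|_{L^2}^2-\frac1pN(u),\\
\tag{Mass} M(u)&:=\|u\|_{L^2}^2,\\
\tag{Momentum} P(u)&:=\re\int_\R i\overline u\,\partial_xu\,dx,
\end{align*}
where $N(u):=\re\int_\R i|u|^{2\sigma}\overline u\,\partial_xu\,dx$. If
\begin{equation}\label{wc}
\omega>c^2/4,\quad\text{or}\quad \omega=c^2/4\text{ and }c>0,
\end{equation}
then there is a solitary wave $e^{i\omega t}\phi_{\omega,c}(x-ct)$ (see Liu, Simpson, and Sulem \cite{LSS13}). With $m:=\omega-c^2/4$, its profile is given by
\begin{gather}
\label{Q}
\phi_{\omega,c}(x)=e^{\frac c2ix}Q(x),\qquad
Q(x)=\Phi(x)\exp\Big(-\frac ip\int_0^x\Phi(y)^{2\sigma}dy\Big),\\
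\label{Phi}
\Phi=\Big(\frac pY\Big)^{\frac1{2\sigma}},\qquad
Y(x)=\begin{cases}
\big(\sqrt\omega\cosh(2\sigma\sqrt m\,x)-c/2\big)/m,&\text{if }m>0,\\
(\sigma^2c^2x^2+1)/c,&\text{if }m=0.
\end{cases}
\end{gather}

For $\sigma=1$, N.~Hayashi and Ozawa \cite{HO92} proved global existence when $M(u_0)<2\pi$, and Wu \cite{Wu15} raised the bound to $4\pi$. Bahouri and Perelman \cite{BP22} later removed it by means of the complete integrability of that case. For all $\sigma\ge1$, Fukaya, Hayashi, and Inui \cite{FHI17} characterized $\phi_{\omega,c}$ as a constrained minimizer of the action and deduced a condition for global existence which admits large data. Their argument develops that of Colin and Ohta \cite{CO06} for $\sigma=1$ and $m>0$. Related characterizations are due to Kwon and Wu \cite{KW18}, Miao, Tang, and Xu \cite{MTX17}, and M.~Hayashi \cite{H21} for $\sigma=1$, and to Guo \cite{G17} for $0<\sigma<1$ and $m=0$. As far as we know, the existing proofs of the result of \cite{FHI17} and of its variants go through the compactness of minimizing sequences. The purpose of this note is to replace that analysis by a direct inequality.

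\subsection{Main Results}

We fix $(\omega,c)$ as in \eqref{wc} and $(\alpha,\beta)\in\R^2$ with
\begin{equation}\label{ab}
|\beta|<2\alpha,\qquad \beta c\le0,
\end{equation}
and we mostly drop these parameters from the notation. Let
\[
X:=\begin{cases}H^1(\R),&\text{if }m>0,\\ \dot H^1(\R)\cap L^p(\R),&\text{if }m=0,\end{cases}
\]
regarded as a real Banach space. When $m=0$, terms carrying the factor $m$ are to be omitted. For $\psi\in X$, put $\psi_\lambda(x):=e^{\alpha\lambda}\psi(e^{-\beta\lambda}x)$ and
\begin{align*}
\tS(\psi)&:=\frac12\|\psi'\|_{L^2}^2+\frac m2\|\psi\|_{L^2}^2+\frac c{2p}\|\psi\|_{L^p}^p-\frac1pN(\psi),\\
\tK(\psi)&:=\partial_\lambda\tS(\psi_\lambda)|_{\lambda=0}\\
&\phantom{:}=\frac{2\alpha-\beta}2\|\psi'\|_{L^2}^2+\frac{2\alpha+\beta}2m\|\psi\|_{L^2}^2
+\frac{p\alpha+\beta}{2p}c\|\psi\|_{L^p}^p-\alpha N(\psi).
\end{align*}
For $\varphi=e^{\frac c2ix}\psi$ with $\psi\in X$, we write $S(\varphi):=\tS(\psi)$ and $K(\varphi):=\tK(\psi)$. Expanding $\varphi'$, we see that $S$ is the action:
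\[
S=E+\frac\omega2M+\frac c2P\quad\text{on }H^1(\R).
\]
The minimal value, the set of minimizers, and the set of critical points are
\begin{align*}
\mu&:=\inf\{S(\varphi):\varphi\in e^{\frac c2ix}X\setminus\{0\},\ K(\varphi)=0\},\\
\scM&:=\{\varphi\in e^{\frac c2ix}X\setminus\{0\}:S(\varphi)=\mu,\ K(\varphi)=0\},\\
\scG&:=\{\varphi\in e^{\frac c2ix}X\setminus\{0\}:S'(\varphi)=0\}.
\end{align*}
We also need the amplitude of the solitary wave and a potential:
\begin{align}
\label{a}
a&:=\Phi(0)=\Big\{p\Big(\sqrt\omega+\frac c2\Big)\Big\}^{\frac1{2\sigma}},\\
\label{W}
W(r)&:=mr^2+\frac cpr^p-\frac1{p^2}r^{2p-2}
=r^2\Big\{\omega-\Big(\frac{r^{2\sigma}}p-\frac c2\Big)^2\Big\},\quad r\ge0.
\end{align}

The first theorem identifies the solitary waves variationally.

\begin{theorem}\label{thm1}
Assume \eqref{wc} and \eqref{ab}. Then
\[
\scM=\scG=\{e^{i\theta}\phi_{\omega,c}(\cdot-y):\theta\in[0,2\pi),\ y\in\R\}.
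\]
Moreover, $\mu=2\int_0^a\sqrt{W(r)}\,dr$, which does not depend on $(\alpha,\beta)$.
\end{theorem}

The second theorem concerns the sets
\begin{align*}
\scK^+&:=\{\varphi\in H^1(\R):S(\varphi)\le\mu,\ K(\varphi)\ge0\},\\
\scK^-&:=\{\varphi\in H^1(\R):S(\varphi)\le\mu,\ K(\varphi)<0\}.
\end{align*}

\begin{theorem}\label{thm2}
Assume \eqref{wc} and \eqref{ab}. A solution $u$ of \eqref{gDNLS} with $u_0\in\scK^\pm$ stays in $\scK^\pm$ on its maximal interval of existence. If $u_0\in\scK^+$, then $u$ is global and, for all $t\in\R$,
\begin{equation}\label{bounds}
\|u(t)\|_{L^\infty}\le a,\qquad
\|\partial_xu(t)\|_{L^2}\le\sqrt{2S(u_0)}+\sqrt\omega\,\|u_0\|_{L^2}.
\end{equation}
In particular, $\|u\|_{L^\infty(\R;H^1)}\le C(\|u_0\|_{H^1})$ with $C(R)=\sqrt{2\mu}+(1+\sqrt\omega)R$.
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1 and 1.2 of \cite{FHI17}. There $\beta<0$ is required when $m=0$, whereas \eqref{ab} also allows $\beta=0$, that is, the Nehari functional. The function $C$ depends on $(\omega,c)$, as does the bound derived in \cite{FHI17}. The explicit estimates \eqref{bounds} are by-products of our proof.
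\end{remark}

The proof also yields a condition in which $K$ does not appear. It gives back Corollaries 1.3--1.5 of \cite{FHI17}, the first of which is Wu's theorem.

\begin{corollary}\label{cor}
If $u_0\in H^1(\R)$ satisfies $S(u_0)\le\mu$ and $\|u_0\|_{L^\infty}<a$ for some $(\omega,c)$ as in \eqref{wc}, then the solution is global. This covers the following data.
\begin{enumerate}
\item $\sigma=1$, and either $M(u_0)<4\pi$, or $M(u_0)=4\pi$ and $P(u_0)<0$.
\item $u_0=e^{\frac c2ix}\psi$, where $\psi\in H^1(\R)$ is fixed and $c$ is sufficiently large.
\end{enumerate}
\end{corollary}

\subsection{Idea of Proofs}

Both theorems are derived from the inequality
\begin{equation}\label{key}
\tS(Q)\le\tS(\psi)+\frac1{p\alpha}\bigg(\frac{a^p}{\|\psi\|_{L^\infty}^p}-1\bigg)\tK(\psi),
\qquad\psi\in X\setminus\{0\}.
\end{equation}
When $\|\psi\|_{L^\infty}=a$, it follows by completing a square. A general $\psi$ is brought to this amplitude by the scaling $\psi_\lambda$. Condition \eqref{ab} makes $\tS(\psi_\lambda)$ a concave function of $e^{p\alpha\lambda}$, and the right side of \eqref{key} is a value of its tangent line.

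On the constraint $\tK=0$, inequality \eqref{key} says that $Q$ is a minimizer. At any minimizer, both factors of the last term vanish. This term is then negligible to first order, so the minimizer is a critical point of $\tS$. Finally, the critical points are determined by two first integrals of an ordinary differential equation.

In this way we dispense with the following parts of \cite{FHI17}: the proof that $\mu>0$, the lemmas of Lieb and Brezis--Lieb, the six-step analysis of minimizing sequences, and the elimination of the Lagrange multiplier. Nor do we need to argue separately for $m>0$ and $m=0$. We do not reprove the compactness of minimizing sequences \cite[Proposition 2.10]{FHI17}, which is useful for stability questions but is not part of the two theorems.

\begin{remark}
The separate ingredients have known sources; our contribution is to combine them into \eqref{key} and to derive the theorems from it.
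\begin{enumerate}
\item The square \eqref{square} expresses the usual gauge transformation (cf.~\cite{HO92,CO06}). The estimate in Lemma \ref{lem:bound} is the classical device of Bogomol'nyi \cite{B76} and of Modica and Mortola \cite{MM77}. The closest precedent we know for its role here is the theorem of Jeanjean and Tanaka \cite{JT03} that the ground state of $-u''=g(u)$ on $\R$ lies at the mountain pass level.
\item Two-parameter scalings were used by Ibrahim, Masmoudi, and Nakanishi \cite{IMN11}, and $\tS$, $\tK$, $X$ are taken from \cite{FHI17}. Inequalities comparing a functional along a scaling with the corresponding constraint are common in work on Nehari--Pohozaev manifolds (see, e.g., Tang and Chen \cite{TC17}).
\item Lemma \ref{lem:ode} is a shortened form of the uniqueness argument in \cite{CO06,FHI17}. The invariance of $\scK^\pm$ is obtained, as in \cite{FHI17}, by the continuity argument of Payne and Sattinger \cite{PS75}.
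\end{enumerate}
\end{remark}

Section \ref{sec2} contains the proofs of \eqref{key} and Theorem \ref{thm1}. Theorem \ref{thm2} and Corollary \ref{cor} are proved in Section \ref{sec3}. Appendix \ref{app} checks the formulas \eqref{Q} and \eqref{Phi}.

\section{Variational Characterization of the solitary waves}\label{sec2}

\subsection{Preliminaries}

For any $q\ge1$, we have
\[
|\psi(x)|\le\|\psi\|_{L^q(x,x+1)}+\|\psi'\|_{L^2(x,x+1)}.
\]
Hence every $\psi\in X$ is a continuous function vanishing at $\pm\infty$, and $X$ embeds into $L^q(\R)$ for $p\le q\le\infty$. It follows that $\tS$ and $\tK$ are of class $C^1$ on $X$. Since $C_c^\infty(\R)$ is dense in $X$, the condition $\tS'(\psi)=0$ is equivalent to
\begin{equation}\label{ode}
\psi''=m\psi+\frac c2|\psi|^{2\sigma}\psi-i|\psi|^{2\sigma}\psi'
\end{equation}
in the sense of distributions. By differentiating \eqref{Q} and \eqref{Phi} (see Appendix \ref{app}), we find that $Q\in X\cap W^{1,\infty}(\R)$, that $Q$ solves \eqref{ode}, and that
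\begin{equation}\label{first}
\Phi'=-\sgn(x)\sqrt{W(\Phi)}.
\end{equation}

Condition \eqref{wc} means $-\sqrt\omega\le-c/2<\sqrt\omega$. As $r$ runs from $0$ to $a$, the quantity $r^{2\sigma}/p-c/2$ increases from $-c/2$ to $\sqrt\omega$. By \eqref{W}, therefore, $a$ is the only positive zero of $W$, and
\begin{equation}\label{Wpos}
\Big|\frac{r^{2\sigma}}p-\frac c2\Big|\le\sqrt\omega\quad\text{and}\quad W(r)\ge0\qquad\text{for }0\le r\le a.
\end{equation}

Finally, let $D\psi:=\psi'+\frac ip|\psi|^{2\sigma}\psi$. From
\[
|D\psi|^2=|\psi'|^2-\frac2p\re\big(i|\psi|^{2\sigma}\overline\psi\psi'\big)+\frac1{p^2}|\psi|^{2p-2},
\]
we get
\begin{equation}\label{square}
\tS(\psi)=\frac12\int_\R\big\{|D\psi|^2+W(|\psi|)\big\}\,dx,\qquad\psi\in X.
\end{equation}

\subsection{Variational Characterization}

We begin with the critical points. Let $\scO:=\{e^{i\theta}Q(\cdot-y):\theta,y\in\R\}$.

\begin{lemma}\label{lem:ode}
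The set of nonzero critical points of $\tS$ is $\scO$, and $\tK=0$ on $\scO$.
\end{lemma}

\begin{proof}
All elements of $\scO$ solve \eqref{ode}. Conversely, let $\psi\in X\setminus\{0\}$ solve \eqref{ode}. Then $\psi''\in L^2_{\rm loc}$, so $\psi\in C^1$, and \eqref{ode} gives $\psi\in C^2$. The functions
\[
H:=|\psi'|^2-m|\psi|^2-\frac cp|\psi|^p,\qquad J:=\im(\overline\psi\psi')+\frac1p|\psi|^p
\]
are constant, because \eqref{ode} yields
\[
H'=2\re\big(-i|\psi|^{2\sigma}|\psi'|^2\big)=0,\qquad
J'=\im(\overline\psi\psi'')+|\psi|^{2\sigma}\re(\overline\psi\psi')=0.
\]
Since $H$ is integrable, $H=0$. Thus $\psi'$, like $\psi$, vanishes at infinity, and so $J=0$. In particular,
\[
\tK(\psi)=\alpha\langle\tS'(\psi),\psi\rangle-\frac\beta2\int_\R H\,dx=0.
\]

After a translation and a phase rotation, we may assume $\psi(0)=\|\psi\|_{L^\infty}=:r>0$. Then $\re\psi'(0)=0$, and $J(0)=0$ gives $\psi'(0)=-ir^{p-1}/p$. Now $H(0)=0$ reads $W(r)=0$, whence $r=a$. Hence $\psi$ and $Q$ have the same Cauchy data $(a,-ia^{p-1}/p)$ at $0$. The right side of \eqref{ode} is locally Lipschitz in $(\psi,\psi')$, so $\psi=Q$.
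\end{proof}

Next, we show that $Q$ has the least action among functions of amplitude $a$.

\begin{lemma}\label{lem:bound}
If $\psi\in X$ and $\|\psi\|_{L^\infty}=a$, then
\[
\tS(\psi)\ge2\int_0^a\sqrt{W(r)}\,dr=\tS(Q).
\]
\end{lemma}

\begin{proof}
Let $w:=\psi\exp\big(\frac ip\int_0^x|\psi|^{2\sigma}\big)$ and $\rho:=|\psi|=|w|$. Then $\rho$ is locally absolutely continuous and $|\rho'|\le|w'|=|D\psi|$ almost everywhere. Choose $y$ with $\rho(y)=a$. By \eqref{square}, \eqref{Wpos}, and $\rho(\pm\infty)=0$,
\begin{align*}
\tS(\psi)&\ge\frac12\int_\R\big\{(\rho')^2+W(\rho)\big\}\,dx\\
&\ge\int_{-\infty}^y\sqrt{W(\rho)}\,\rho'\,dx-\int_y^\infty\sqrt{W(\rho)}\,\rho'\,dx
=2\int_0^a\sqrt{W(r)}\,dr.
\end{align*}
For $\psi=Q$ we have $w=\rho=\Phi$ and $y=0$, and both inequalities are equalities by \eqref{first}.
\end{proof}

Scaling removes the restriction on the amplitude.

\begin{proposition}\label{prop:key}
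Inequality \eqref{key} holds for every $\psi\in X\setminus\{0\}$. It is strict if $\|\psi\|_{L^\infty}\ne a$.
\end{proposition}

\begin{proof}
Put $\kappa:=\beta/(p\alpha)$. In terms of $\tau:=e^{p\alpha\lambda}\in(0,\infty)$, the action $\tS(\psi_\lambda)$ equals
\[
g(\tau):=\frac12\tau^{\frac2p-\kappa}\|\psi'\|_{L^2}^2+\frac m2\tau^{\frac2p+\kappa}\|\psi\|_{L^2}^2
+\frac c{2p}\tau^{1+\kappa}\|\psi\|_{L^p}^p-\frac\tau pN(\psi).
\]
By \eqref{ab}, we have $|\kappa|<2/p\le1/2$ and $c\kappa\le0$. So the exponents $2/p\pm\kappa$ lie in $(0,1)$, and $(c\tau^{1+\kappa})''=c\kappa(1+\kappa)\tau^{\kappa-1}\le0$. Thus every term of $g$ is concave, and the first one is strictly concave since $\psi'\not\equiv0$. Consequently,
\[
g(\tau)\le g(1)+(\tau-1)g'(1)=\tS(\psi)+\frac{\tau-1}{p\alpha}\tK(\psi),
\]
with strict inequality for $\tau\ne1$. Take $\tau=a^p/\|\psi\|_{L^\infty}^p$. Then $\|\psi_\lambda\|_{L^\infty}=a$, and Lemma \ref{lem:bound} gives $g(\tau)\ge\tS(Q)$.
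\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{key}, $\tS(\psi)\ge\tS(Q)$ whenever $\psi\ne0$ and $\tK(\psi)=0$. Since $\tK=0$ on $\scO$, we obtain $\mu=\tS(Q)=2\int_0^a\sqrt{W(r)}\,dr$, and every element of $\scO$ is a minimizer.

Conversely, let $\psi\in X\setminus\{0\}$ satisfy $\tS(\psi)=\mu$ and $\tK(\psi)=0$. Then \eqref{key} is an equality, so $\|\psi\|_{L^\infty}=a$. For $h\in X$ and real $\varepsilon\to0$, we thus have
\[
\frac{a^p}{\|\psi+\varepsilon h\|_{L^\infty}^p}-1=O(|\varepsilon|),\qquad\tK(\psi+\varepsilon h)=O(|\varepsilon|).
\]
Applying \eqref{key} to $\psi+\varepsilon h$, we get $\tS(\psi+\varepsilon h)\ge\tS(\psi)-O(\varepsilon^2)$. As $\varepsilon$ may have either sign, $\langle\tS'(\psi),h\rangle=0$. Hence $\psi\in\scO$ by Lemma \ref{lem:ode}.

We have shown that $\scM=\scG=e^{\frac c2ix}\scO$. This is the set in the statement, because $e^{\frac c2ix}Q(x-y)=e^{\frac c2iy}\phi_{\omega,c}(x-y)$.
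\end{proof}

\section{Global Well-Posedness}\label{sec3}

Like \cite{FHI17}, we rely on the local theory of M.~Hayashi and Ozawa \cite[Theorem 1.4 and Section 4.2]{HO16}: for $u_0\in H^1(\R)$, there are $T>0$, depending only on an upper bound for $\|u_0\|_{H^1}$, and a unique solution
\[
u\in C([-T,T];H^1(\R))\cap L^4((-T,T);W^{1,\infty}(\R))
\]
of \eqref{gDNLS}, and this solution conserves $E$ and $M$. It conserves $P$ as well,\footnote{If $\Pi_n$ is the Fourier projection to $[-n,n]$, the equation gives $\frac{d}{dt}P(\Pi_nu)=-2\re\int_\R i\,\Pi_n\partial_xu\,|u|^{2\sigma}\overline{\partial_xu}\,dx$. As $n\to\infty$, this converges boundedly on $[-T,T]$ to $-2\re\int_\R i|u|^{2\sigma}|\partial_xu|^2dx=0$.} and therefore $S$.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $u_0\in\scK^+\cup\scK^-$, so that $S(u(t))=S(u_0)\le\mu$. If the continuous function $t\mapsto K(u(t))$ never vanishes, it keeps its sign. If $K(u(t_0))=0$ for some $t_0$, then $u(t_0)=0$ or $u(t_0)\in\scM$. By Theorem \ref{thm1} and uniqueness, $u$ is then zero or a solitary wave
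\[
e^{i\theta+i\omega(t-t_0)}\phi_{\omega,c}(x-y-c(t-t_0)),
\]
and $K(u(t))=0$ for all $t$. This proves the invariance of $\scK^\pm$.

Now let $u_0\in\scK^+$ and $\psi:=e^{-\frac c2ix}u(t)$, so that $\tK(\psi)\ge0$. If $\|\psi\|_{L^\infty}>a$, Proposition \ref{prop:key} would give $\mu<\tS(\psi)=S(u_0)$. Hence $\|u(t)\|_{L^\infty}\le a$. By \eqref{Wpos} and \eqref{square}, it follows that $\|D\psi\|_{L^2}^2\le2S(u_0)$. Since
\[
\partial_xu=e^{\frac c2ix}D\psi-i\Big(\frac{|u|^{2\sigma}}p-\frac c2\Big)u,
\]
the second estimate in \eqref{bounds} follows from \eqref{Wpos} and the conservation of mass. Thus $u$ is bounded in $H^1(\R)$, and the local theory extends it to all times.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We may assume $u_0\ne0$. Apply Proposition \ref{prop:key} to $e^{-\frac c2ix}u_0$ with $(\alpha,\beta)=(1,0)$. The coefficient of $K(u_0)$ in \eqref{key} is positive and $S(u_0)\le\mu$, so $K(u_0)>0$. Hence $u_0\in\scK^+$, and $u$ is global.

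For the two examples, take $\omega=c^2/4$ and let $c\to\infty$. Then $a=(pc)^{\frac1{2\sigma}}\to\infty$, so only the condition on the action has to be checked. The substitution $r=as$ in the formula for $\mu$ gives
\[
\mu=2p^{\frac1\sigma}c^{1+\frac1\sigma}\int_0^1s^{\sigma+1}\sqrt{1-s^{2\sigma}}\,ds,
\]
which is $\pi c^2/2$ when $\sigma=1$. In case (1),
\[
S(u_0)-\mu=\frac{c^2}8\big(M(u_0)-4\pi\big)+\frac c2P(u_0)+E(u_0)\to-\infty.
\]
In case (2), $S(u_0)=\tS(\psi)=O(c)$, which is less than $\mu$ for large $c$.
\end{proof}

\appendix
\section{The explicit profile}\label{app}

For completeness, we verify the known properties of $Q$ used above. In both cases of \eqref{Phi}, the function $Y$ is smooth, positive, and even, $Y'>0$ on $(0,\infty)$, and
\[
(Y')^2=4\sigma^2(mY^2+cY-1).
\]
Indeed, $mY^2+cY-1$ equals $\frac\omega m\sinh^2(2\sigma\sqrt m\,x)$ if $m>0$, and $\sigma^2c^2x^2$ if $m=0$. Since $Y'/Y=-2\sigma\Phi'/\Phi$ and $1/Y=\Phi^{2\sigma}/p$, we obtain \eqref{first}. Differentiating $(\Phi')^2=W(\Phi)$ gives
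\[
\Phi''=\frac12W'(\Phi)=m\Phi+\frac c2\Phi^{2\sigma+1}-\frac{p-1}{p^2}\Phi^{4\sigma+1}
\]
for $x\ne0$, and by continuity for $x=0$. Write $Q=\Phi e^{i\vartheta}$ with $\vartheta'=-\Phi^{2\sigma}/p$. Then $2\vartheta'\Phi'+\vartheta''\Phi+\Phi^{2\sigma}\Phi'=0$, and therefore
\[
e^{-i\vartheta}\big(Q''+i|Q|^{2\sigma}Q'\big)=\Phi''+\frac{p-1}{p^2}\Phi^{4\sigma+1}=m\Phi+\frac c2\Phi^{2\sigma+1}.
\]
This is \eqref{ode}, which is also the equation obtained by inserting $e^{i\omega t}\phi_{\omega,c}(x-ct)$ into \eqref{gDNLS}. Finally, $|Q'|^2=m\Phi^2+\frac cp\Phi^p$, and $\Phi$ decays exponentially if $m>0$ and like $|x|^{-1/\sigma}$ if $m=0$. Hence $Q\in X\cap W^{1,\infty}(\R)$.

\end{document}
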